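# On isolated singularities in multiples of an ample divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample divisor on a smooth projective $n$-fold. By a theorem of Angehrn and Siu, every point is an isolated non-klt point of some $\mathbb Q$-divisor in a bounded multiple of $L$. We prove that the corresponding statement for tangent vectors is false for all $n\ge3$. For any $m$ and any $\delta>0$, there is an example in which every effective $\mathbb Q$-divisor $D\equiv mL$ of multiplicity at least $1+\delta$ at a certain point is non-klt along a fixed subvariety of codimension $2$ through that point. The multiplicity $1$ and the codimension $2$ are both optimal.

## Introduction

We work over $\mathbb C$. The very ampleness part of Fujita's conjecture [L, Conjecture 10.4.1] has the following weak form.

**Conjecture 1.** *For each $n$ there is an integer $m$ such that $K_X+mL$ is very ample whenever $L$ is an ample divisor on a smooth projective variety $X$ of dimension $n$.*

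By Nadel's vanishing theorem, $|K_X+mL|$ would separate tangent vectors if the next question had a positive answer.

**Question 2.** *Given $n$, is there an integer $m$ with the following property? For every $X$ and $L$ as above and every $x\in X$, there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}tL$ with $t<m$ such that*

1. *$(X,D)$ is klt in a punctured neighborhood of $x$,*
2. *the multiplier ideal $\mathcal J(D)$ is contained in $\mathfrak m_x^2$.*

If $\mathfrak m_x^2$ is replaced by $\mathfrak m_x$, the answer is positive by Angehrn and Siu [AS] (see also [Ko]). Their freeness bound is quadratic in $n$. Han [Ha] obtained a linear bound, and the optimal bound $n+1$ is proved in [O].

For higher multiplicities, the known constructions involve more than $L$. Those of Demailly [D1] and of Ein, Lazarsfeld and Nakamaye [ELN] depend on a nef twist of the tangent bundle. Demailly [D2] and Siu [S] place the singularity on $K_X+mL$ instead of $mL$, and so obtain the very ampleness of $2K_X+mL$. In the other direction, Miranda's examples [L, §5.2] show that Seshadri constants can be arbitrarily small, so that $D$ may be forced to contain a given curve through $x$. This does not decide Question 2, because condition (1) allows components with small coefficients. In fact the answer is positive for surfaces (cf. [ELN]).

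We answer Question 2 in all dimensions:

(1) (Theorem 3.1) The answer is negative for $n\ge3$. However large $m$ is, multiplicity $1+\delta$ at $x$ can force $(X,D)$ to be non-klt in codimension $2$. The same examples work for singular hermitian metrics (Corollary 3.3).

(2) (Theorem 4.1) Non-klt divisors can always be avoided: if $m^n-(m-1)^n>s^n$, then some $D\sim_{\mathbb Q}mL$ has multiplicity at least $s$ at $x$ and all coefficients less than $1$.

Thus no lower bounds for the degrees $(L^{\dim V}\cdot V)$ of subvarieties can replace the additional copy of $K_X$ in the construction of Demailly and Siu. We do not prove or disprove Conjecture 1. Our result shows that a proof which applies Nadel's theorem to a boundary in a bounded multiple of $L$ has to work with non-klt loci of codimension $2$ through the given point.

In §1 we collect the facts that we quote. In §2 we construct a fibration by curves of degree one and compare multiplicities on its total space and on its base. The two main results are proved in §§3 and 4.

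## 1. Multiplicities and multiplier ideals

Let $X$ be a smooth projective variety of dimension $n$ and $D$ an effective $\mathbb Q$-divisor. Subvarieties are integral. For a subvariety $V$, we write $\operatorname{mult}_VD$ for the multiplicity of $D$ at a general point of $V$. Numerical equivalence is denoted by $\equiv$. The *non-klt locus* $\operatorname{Nklt}(X,D)$ is the zero set of $\mathcal J(D)$.

The following statements can be found in [L, Chapter 9].

**Proposition 1.1.**

1. *If $\operatorname{mult}_xD<1$, then $(X,D)$ is klt at $x$.*
2. *If $\operatorname{mult}_xD\ge n+1$, then $\mathcal J(D)\subset\mathfrak m_x^2$.*
3. *If $\mathcal J(D)\subset\mathfrak m_x^2$, then $\operatorname{mult}_xD\ge2$.*
4. *Let $u,w$ be part of a system of local coordinates at $x$, and let $p,q\ge2$. Then the log canonical threshold of $u^p-w^q$ at $x$ is $1/p+1/q$.*

For (3), apply the restriction theorem $\mathcal J(D|_\Gamma)\subset\mathcal J(D)\mathcal O_\Gamma$ to a general smooth curve $\Gamma$ through $x$.

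**Proposition 1.2.** *Let $B$ be a big $\mathbb Q$-divisor and $L$ an ample divisor. Then*
$$\operatorname{vol}(B)\,(L^n)^{n-1}\le (B\cdot L^{n-1})^n .$$

*Proof.* Let $\mu^*B=A+E$ be a Fujita approximation [L, §11.4], with $A$ ample and $E$ effective. The Hodge type inequalities [L, §1.6] give
$$(A^n)(L^n)^{n-1}\le (A\cdot\mu^*L^{n-1})^n\le(B\cdot L^{n-1})^n.$$
Let $(A^n)$ tend to $\operatorname{vol}(B)$. $\square$

## 2. Fibrations by curves of degree one

As in Miranda's examples, we use a very singular fiber of degree one. We need a construction which can be repeated and which does not replace the polarization of the base by a large multiple. Weighted homogeneous equations provide this.

**Construction 2.1.** Let $Y$ be a smooth projective variety of dimension $r\ge1$, $A$ an ample divisor, and $y\in Y$ a point. Let $b>a\ge2$ be coprime integers. Let $f\in H^0(Y,abA)$ be a section whose zero scheme is a smooth divisor containing $y$.

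Consider the graded algebra
$$\mathcal S=\operatorname{Sym}\bigl(\mathcal O_Y\oplus\mathcal O_Y(-bA)\oplus\mathcal O_Y(-aA)\bigr),$$
where the three summands have degrees $1,b,a$. Let $z,u,w$ be the corresponding homogeneous coordinates. We put
$$X=\{u^a-w^b=fz^{ab}\}\subset\operatorname{Proj}_Y\mathcal S,$$
with projection $\pi:X\to Y$, and
$$\Sigma=\{z=0\}\subset X,\qquad L=\Sigma+2\pi^*A,\qquad C=\pi^{-1}(y).$$
Let $x\in C$ be the point $u=w=0$.

**Proposition 2.2.**

1. *$X$ is a smooth projective variety of dimension $r+1$, and $\pi$ is flat with integral fibers.*
2. *$L$ is an ample divisor, $(L\cdot C)=1$, and $\pi_*(L^2)\equiv3A$.*

*Proof.* (1) Trivialize $A$ over an open set $U\subset Y$. Then $\pi^{-1}(U)$ is the quotient by $\mathbb G_m$ of the hypersurface
$$\{u^a-w^b=fz^{ab}\}\subset U\times(\mathbb A^3\setminus\{0\}).$$
This hypersurface is smooth where $u\ne0$ or $w\ne0$. At its remaining points we have $z\ne0$ and $f=0$, and it is smooth because $df\neq0$. At each point either $z\ne0$ or $uw\ne0$. Since $a$ and $b$ are coprime, the action is free. Hence $X$ is smooth, and $\mathcal O_X(1)$ is invertible and $\pi$-ample.

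The equation is monic in $u$, so $\pi$ is flat. The form $u^a-w^b-cz^{ab}$ is irreducible for every $c\in\mathbb C$, because $u^a-w^b$ is. So the fibers are integral, and $X$ is connected.

(2) The curve $u^a=w^b$ minus the origin is a single free orbit. Thus $\Sigma$ is a section of $\pi$, and $\mathcal O_X(\Sigma)=\mathcal O_X(1)$. In particular $(L\cdot C)=1$.

Put $H=\Sigma+\pi^*A$. Then $u$ and $w$ are sections of $bH$ and $aH$ without zeros on $\Sigma$, so $H|_\Sigma$ is trivial. A curve not contained in $\Sigma$ has nonnegative intersection with $\Sigma$ and with $\pi^*A$. Hence $H$ is nef. It is also $\pi$-ample, so $\eta H+\pi^*A$ is ample for small $\eta>0$. Therefore $L=H+\pi^*A$ is ample.

Finally $\Sigma|_\Sigma\equiv-\pi^*A|_\Sigma$, and so $\pi_*(L^2)\equiv-A+4A=3A$. $\square$

It follows from (1) that the inverse image of a subvariety of $Y$ is again integral.

Choose local coordinates $t_1,\dots,t_r$ at $y$ with $t_1=f$, and put $z=1$. Then
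$$u,\,w,\,t_2,\dots,t_r\ \text{ are local coordinates at }x,\qquad t_1=u^a-w^b. \tag{2.1}$$

We first bound the multiplicity at $x$ by the multiplicity along $C$.

**Proposition 2.3.** *Let $D\equiv\tau L$ be an effective $\mathbb Q$-divisor on $X$. Then*
$$\operatorname{mult}_xD\le a\operatorname{mult}_CD+\frac\tau a .$$

*Proof.* We may assume that $D$ has integer coefficients. Let $g\in H^0(X,\mathcal O_X(D))$ define $D$, and put $k=\operatorname{mult}_CD$.

The ideal $I$ of $C$ is $\mathfrak m_y\mathcal O_X$. By flatness, $I^j/I^{j+1}$ is a free $\mathcal O_C$-module with basis $\{t^\alpha\}_{|\alpha|=j}$. In particular it is torsion free. Hence $g$ is a section of $I^k\otimes\mathcal O_X(D)$, and its class modulo $I^{k+1}$ is
$$\sum_{|\alpha|=k}g_\alpha t^\alpha\neq0,\qquad g_\alpha\in H^0(C,\mathcal O_C(D)).$$
Fix $\alpha$ with $g_\alpha\ne0$. Near $x$, the normalization of $C$ is given by $u=\zeta^b$, $w=\zeta^a$. The order of $g_\alpha$ in $\zeta$ is at most $(D\cdot C)=\tau$.

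Now consider the elements
$$t^\beta u^iw^j\in\widehat{\mathcal O}_{X,x},\qquad \beta\in\mathbb Z_{\ge0}^r,\quad 0\le i<a,\quad j\ge0. \tag{2.2}$$
Since $b>a$, the part of lowest degree of (2.2) in the coordinates (2.1) is
$$u^{a\beta_1+i}\,w^j\,t_2^{\beta_2}\cdots t_r^{\beta_r}.$$
Every monomial in these coordinates arises exactly once in this way. Therefore every element of $\widehat{\mathcal O}_{X,x}$ is a unique formal linear combination of the elements (2.2), and its multiplicity is the smallest multiplicity of a term which occurs.

In a local trivialization, write $g=\sum_{|\beta|=k}t^\beta G_\beta$, so that $G_\beta|_C=g_\beta$, and expand each $G_\beta$. The terms of $g$ of the form $t^\alpha u^iw^j$ come exactly from the terms $u^iw^j$ of $G_\alpha$, and the sum of the latter restricts to $g_\alpha$ on $C$. So one of them satisfies $bi+aj\le\tau$, and hence $i+j\le\tau/a$. For this term,
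$$\operatorname{mult}_xg\le\operatorname{mult}_x(t^\alpha u^iw^j)\le ak+\frac\tau a.\qquad\square$$

Next we transfer the multiplicity along $C$ to the base.

**Proposition 2.4.** *Let $V\subset Y$ be a prime divisor, and let $D\equiv\tau L$ be an effective $\mathbb Q$-divisor whose support does not contain $\pi^{-1}(V)$. Then there is an effective $\mathbb Q$-divisor $B\equiv3\tau A$ on $Y$ whose support does not contain $V$ and such that*
$$\operatorname{mult}_yB\ge\operatorname{mult}_CD.$$

*Proof.* Take $e$ such that $eL$ is very ample, and let $T\in|eL|$ be general. Put
$$B=\frac1e\,\pi_*(D\cdot T).$$
By Proposition 2.2 we have $B\equiv3\tau A$.

The set $\operatorname{Supp}D\cap\pi^{-1}(V)$ has dimension at most $r-1$. Its intersection with $T$ has dimension at most $r-2$, and is empty if $r=1$. Thus $V$ is not a component of $B$.

The divisor $T$ meets $C$ transversally at $e$ smooth points of $C$. So $T\to Y$ is finite and étale of degree $e$ over a neighborhood of $y$. At each of these $e$ points, $D|_T$ has multiplicity at least $\operatorname{mult}_CD$. The multiplicity of $\pi_*(D\cdot T)$ at $y$ is the sum of these multiplicities. $\square$

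The constants in Propositions 2.3 and 2.4 do not depend on $b$. We may therefore take $b$ as large as the choice of $f$ requires.

## 3. Codimension two

**Theorem 3.1.** *Let $n\ge3$ and $m\ge1$ be integers, and let $\delta>0$. Then there are a smooth projective variety $X$ of dimension $n$, an ample divisor $L$, a subvariety $Z$ of codimension $2$, and a point $x\in Z$ with the following property. If $D$ is an effective $\mathbb Q$-divisor such that*

1. *$mL-D$ is pseudo-effective,*
2. *$\operatorname{mult}_xD\ge1+\delta$,*

*then $Z\subset\operatorname{Nklt}(X,D)$.*

*Proof.* *Step 0.* We construct a tower of fibrations. Choose an integer $a_{n-1}\ge\max\{2,4m/\delta\}$, and define $a_{n-2},\dots,a_1$ by
$$a_{i-1}=6a_i^2.$$
Start from $X_1=\mathbb P^1$, a point $x_1$, and a divisor $L_1$ of degree $1$.

Suppose that $(X_i,L_i,x_i)$ has been defined, where $i<n$. Choose $b_i>a_i$ prime to $a_i$ such that $a_ib_iL_i$ is very ample. For $i=1$ we also require $b_1>2a_1/\delta$. Let $f_i$ be a general section of $a_ib_iL_i$ vanishing at $x_i$. Its divisor is smooth by Bertini's theorem, and $df_i$ is a general cotangent vector at $x_i$. Construction 2.1 gives
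$$\pi_i:(X_{i+1},L_{i+1},x_{i+1})\longrightarrow(X_i,L_i,x_i).$$

We put $(X,L,x)=(X_n,L_n,x_n)$, $p=a_1$ and $q=b_1$. Let $W_i$ be the fiber of $X_i\to\mathbb P^1$ over $x_1$, and $W=W_n$. Let $Z$ be the fiber of $X\to X_2$ over $x_2$. By Proposition 2.2, the $W_i$ are prime divisors and $Z$ is a subvariety of codimension $2$ containing $x$.

*Step 1.* We show that divisors which do not contain $W$ have small multiplicity at $x$. Define
$$\epsilon_1=0,\qquad \epsilon_{i+1}=3a_i\epsilon_i+\frac1{a_i}.$$
We claim that if $D\equiv\tau L_i$ is an effective $\mathbb Q$-divisor on $X_i$ whose support does not contain $W_i$, then
$$\operatorname{mult}_{x_i}D\le\epsilon_i\tau. \tag{3.1}$$

For $i=1$ this holds because $W_1=x_1$. Assume it for $i$, and let $D$ be such a divisor on $X_{i+1}$. Proposition 2.4 with $V=W_i$ shows that the multiplicity of $D$ along $\pi_i^{-1}(x_i)$ is at most $3\epsilon_i\tau$. Proposition 2.3 then gives (3.1) for $i+1$.

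We also have $\epsilon_{i+1}\le2/a_i$. This is clear for $i=1$, and for $i\ge2$ induction gives
$$\epsilon_{i+1}\le\frac{6a_i}{a_{i-1}}+\frac1{a_i}=\frac2{a_i}.$$
In particular,
$$\epsilon_nm\le\frac\delta2. \tag{3.2}$$

*Step 2.* We describe the singularities of $W$. By (2.1), there are local coordinates $u,w$ at $x_2$ in which $W_2$ has the equation $u^p-w^q=0$. We use the same letters for their pull-backs.

The function $u$ is part of a system of local coordinates at $x_i$ for every $i\ge2$. Indeed, if this holds at $x_i$, then $du$ and the general vector $df_i$ are independent. So we can take $t_2=u$ in (2.1), and the assertion holds at $x_{i+1}$. Since $w(x)=0$ and $q>p$, we obtain
$$\operatorname{mult}_xW=p. \tag{3.3}$$

The morphism $X\to X_2$ is flat and its fiber $Z$ is reduced, so it is smooth at a general point of $Z$. At such a point, $u$ and $w$ are both part of a system of local coordinates. By Proposition 1.1(4), and because the non-klt locus is closed,
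$$Z\subset\operatorname{Nklt}(X,cW)\qquad\text{for }c\ge\frac1p+\frac1q. \tag{3.4}$$

*Step 3.* Let $D$ be an effective $\mathbb Q$-divisor and $\tau$ a rational number such that $\tau L-D$ is pseudo-effective. We prove that
$$\operatorname{mult}_xD\le p\operatorname{mult}_WD+\epsilon_n\tau. \tag{3.5}$$

For rational $\tau'>\tau$, the class $\tau'L-D$ is big, so it contains an effective $\mathbb Q$-divisor $E$. Write $D=cW+D'$ and $E=c'W+E'$, where $W$ is not a component of $D'$ or $E'$. Let $W'\neq W$ be another fiber of $X\to\mathbb P^1$. Then
$$D'+E'+(c+c')W'\equiv\tau'L$$
is effective and does not contain $W$. By (3.1) we have $\operatorname{mult}_xD'\le\epsilon_n\tau'$. Letting $\tau'$ tend to $\tau$ and using (3.3), we get (3.5).

*Step 4.* Let $D$ satisfy (1) and (2), and put $c=\operatorname{mult}_WD$. By (3.5), (3.2) and the choice of $q$,
$$pc\ge1+\frac\delta2>1+\frac pq.$$
Since $D\ge cW$, the assertion follows from (3.4). $\square$

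**Corollary 3.2.** *In Theorem 3.1, let $\delta\le1$ be rational. Let $D$ be an effective $\mathbb Q$-divisor such that $mL-D$ is pseudo-effective and $(X,D)$ is klt in a punctured neighborhood of $x$. Then $\mathcal J(D)\not\subset\mathfrak m_x^2$, and $\bigl(X,\frac1{1+\delta}D\bigr)$ is klt at $x$. In particular, Question 2 has a negative answer for every $n\ge3$.*

*Proof.* Since $\dim Z\ge1$, the theorem gives $\operatorname{mult}_xD<1+\delta\le2$. Apply parts (3) and (1) of Proposition 1.1. $\square$

One cannot take $\delta=0$ in Theorem 3.1. For large $m$, the divisors of [AS] and [Ko] have an isolated non-klt point at $x$, and so have multiplicity at least $1$ there.

Singular hermitian metrics give nothing more. For a plurisubharmonic function $\varphi$, let $\nu(\varphi,x)$ be its Lelong number, and let $\mathcal J(\varphi)$ be the ideal of germs $g$ for which $|g|^2e^{-2\varphi}$ is locally integrable.

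**Corollary 3.3.** *Let $X,L,Z,x$ be as constructed above. Let $e^{-2\varphi}$ be a singular hermitian metric on $mL$ with plurisubharmonic local weights. If $\nu(\varphi,x)\ge1+\delta$, then $\mathcal J(\varphi)$ vanishes along $Z$.*

*Proof.* We use three results from [D3].

- Siu's decomposition: if $c$ is the generic Lelong number of $\varphi$ along $W$ and $t$ is a local equation of $W$, then $\varphi=c\log|t|+\psi$, where $\psi$ is plurisubharmonic with generic Lelong number $0$ along $W$.
- Skoda's lemma: $e^{-2\psi}$ is integrable near a point where $\nu(\psi,\cdot)<1$, and every element of $\mathcal J(k\varphi)_x$ has multiplicity at least $k\nu(\varphi,x)-n$.
- Uniform global generation: there is a divisor $G$ such that $\mathcal O_X(kmL+G)\otimes\mathcal J(k\varphi)$ is globally generated for all $k\ge1$.

By the first two results and Hölder's inequality, $t^{\lfloor kc\rfloor}$ belongs to $\mathcal J(k\varphi)$ at a very general point of $W$. So the divisor $D_k$ of a general section of $\mathcal O_X(kmL+G)\otimes\mathcal J(k\varphi)$ satisfies
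$$\operatorname{mult}_WD_k\le kc,\qquad \operatorname{mult}_xD_k\ge k\nu(\varphi,x)-n.$$

Choose $m_0$ such that $m_0L-G$ is ample, and apply (3.5) to $D_k$ with $\tau=km+m_0$. Dividing by $k$ and letting $k\to\infty$, we get
$$\nu(\varphi,x)\le pc+\epsilon_nm.$$
As in Step 4, it follows that $c>1/p+1/q$. Since $\psi$ is locally bounded above, $\mathcal J(\varphi)\subset\mathcal J(c\log|t|)$, and (3.4) completes the proof. $\square$

## 4. Codimension one

We now show that the subvariety $Z$ in Theorem 3.1 cannot be replaced by a divisor. The proof plays a fixed component against the count of sections. The idea of exploiting a fixed component in this count is due to Fujita and Helmke; see [Ka, Theorem 2.2] and [He].

**Theorem 4.1.** *Let $X$ be a smooth projective variety of dimension $n\ge2$, $L$ an ample divisor, and $x\in X$ a point. Let $m\ge1$ and $s>0$ be rational numbers such that*
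$$m^n-(m-1)^n>s^n.$$
*Then there is an effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}mL$ with $\operatorname{mult}_xD\ge s$ and all coefficients less than $1$. In particular, $\operatorname{Nklt}(X,D)$ has codimension at least $2$.*

*Proof.* Put $d=(L^n)$. Let $k$ run through the factorials of large integers, and set
$$V_k=H^0\bigl(X,\mathcal O_X(kmL)\otimes\mathfrak m_x^{ks}\bigr).$$
Counting the conditions at $x$, we have
$$\dim V_k\ge\frac{m^nd-s^n}{n!}\,k^n-O(k^{n-1}),$$
where $m^nd-s^n>0$.

Let $kF_k$ be the fixed part of $|V_k|$. If all coefficients of some $F_k$ are less than $1$, then by Bertini's theorem we can take for $D$ a general member of $|V_k|$ divided by $k$.

Suppose that this never happens. We have $F_{k'}\le F_k$ when $k$ divides $k'$. So the components of $F_k$ with coefficient at least $1$ form a decreasing sequence of finite nonempty sets, and some prime divisor $W$ belongs to all of them. Then $V_k\subset H^0(X,k(mL-W))$ for all $k$, and hence
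$$\operatorname{vol}(mL-W)\ge m^nd-s^n.$$
Since $(W\cdot L^{n-1})\ge1$, Proposition 1.2 gives $\operatorname{vol}(mL-W)\le d\,(m-1/d)^n$. Therefore
$$s^n\ge d\left(m^n-\Bigl(m-\frac1d\Bigr)^n\right)\ge m^n-(m-1)^n,$$
where the last inequality follows from the convexity of $t\mapsto t^n$ on $[m-1,m]$. This contradicts the assumption. $\square$

**Corollary 4.2.** *Question 2 has a positive answer if and only if $n\le2$. For $n\ge4$, there is always an effective $D\sim_{\mathbb Q}tL$ with $t<n+2$ such that $\mathcal J(D)\subset\mathfrak m_x^2$ and $\operatorname{Nklt}(X,D)$ has codimension at least $2$.*

*Proof.* The case $n=1$ is trivial, and the case $n\ge3$ is Corollary 3.2. For $n=2$, apply Theorem 4.1 with $s=3$ and any $m>5$. The non-klt locus is then finite, and $\mathcal J(D)\subset\mathfrak m_x^2$ by Proposition 1.1(2).

If $n\ge4$, then $(n+2)^n>2(n+1)^n$. So Theorem 4.1 applies with $s=n+1$ and $m$ slightly smaller than $n+2$. $\square$
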